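# Lag Instrumented Screening for High Dimensional Cointegrated Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large panels of economic time series typically contain unit roots and cointegrating relations. Yet the theory of efficient sparse estimation with more series than observations requires either stationarity or trends that do not cancel. We remove this restriction, using the principle that a predictor should be judged after controlling for its own lags. One convex program estimates an $s$-sparse predictive regression or VAR with $p$ predictors from $n\gtrsim s\log(np)$ observations, whatever the number of unit roots, near unit roots and cointegrating relations. For integration order $d<3/2$, which includes the classical I(1) model, its error is of order $(s\log(np)/n)^{1/2}$, the minimax rate for independent data. For $d>3/2$ its error is of order $(s\log(np)/n)^{1/(2d-1)}$. Exhaustive search retains the square root rate, but we prove a low degree polynomial lower bound which matches the exponent $1/(2d-1)$. Sure screening and oracle properties follow.

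## 1 Introduction

Macroeconomic and financial databases often hold more series than time points, and most of these series trend. Prices and interest rates wander individually, while certain combinations of them, such as spreads, remain stable and carry predictive information. This leads to the model
$$y_t=\beta^Tx_t+e_t,\qquad t=1,\dots,n, \tag{1}$$
where $\beta\in\mathbb R^p$ has at most $s$ nonzero entries and $p$ may far exceed $n$. The vector $x_t$, known at time $t-1$, is an unknown mixture of stationary, integrated and cointegrated series. Each equation of a vector autoregression (VAR) has this form. We ask whether $\beta$ can be estimated in polynomial time from about $s\log p$ observations, as it can for independent data.

For stable VARs the answer is yes (Basu and Michailidis, 2015; see also Kock and Callot, 2015), with bounds that deteriorate as roots approach the unit circle. Under cointegration, Koo et al. (2020) keep the number of integrated predictors fixed, while Liang and Schienle (2019) and Smeekes and Wijler (2021) let it grow more slowly than $n$. The closest works are Wijler (2022) and Mei and Shi (2024), who analyze the Lasso with $p>n$ unit root predictors. Their eigenvalue bounds need trends that do not cancel. Mei and Shi also allow cointegrated predictors to be present, but do not recover the coefficients of a cointegrating relation.

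In system identification, least squares works without stability once $n\gtrsim p$ (Simchowitz et al., 2018), and sparsity can be exploited by exhaustive search (Ziemann et al., 2023). Efficient methods that need no mixing have recently been found for Gaussian Glauber dynamics (Shen et al., 2026; Tirukkonda and Dasarathy, 2026), where coordinates update one at a time. To our knowledge, no polynomial time estimator has been shown to be even consistent for general sparse cointegrated VARs with $p\gg n$.

To see the obstacle, let $y_t=x_{t1}-x_{t2}+e_t$, where the two predictors share a trend and the others are random walks. The usual Lasso analysis needs a penalty above $\max_j|n^{-1}\sum_t x_{tj}e_t|$. This quantity does not tend to zero, while the signal is only of order one. Differencing (1) does not help, because $x_t-x_{t-1}$ is generally correlated with $e_t-e_{t-1}$.

Our starting point is the idea behind the partial distance correlation screening of Yousuf and Feng (2018). They assess a predictor only after controlling for other lags of the same series, so that persistence is not mistaken for signal. Their theory assumes stationarity, and they name cointegration as lying outside it. We remove from each predictor a fixed combination of its own lags, and use the remainder as an instrument for the undifferenced equation. This has three consequences:

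- For I(1) predictors we obtain the minimax rate, with no knowledge of the cointegration rank and no gap between unit and stationary roots.
- The same estimator is consistent whenever $s\log(np)/n\to0$, for every integration order up to any chosen bound. Fractional and seasonal integration are included.
- Beyond order $3/2$ its rate slows, and a low degree lower bound gives the same exponent.

Several ingredients are borrowed. The program is a Dantzig selector (Candès and Tao, 2007) with instruments, as in Gautier and Tsybakov (2011). Lagged differences as instruments go back to Anderson and Hsiao (1981). Our filter $H_a$ is the IVX filter of Phillips and Magdalinos (2009), which Gao et al. (2024) use to debias an already consistent Lasso. Lemma 1 is an approximate form of the positive real condition of Ljung (1977). The new step is to use such positivity as a pathwise substitute for a restricted eigenvalue condition on the levels, and to restore it when a higher order filter violates it.

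Section 2 defines our measure of persistence. Section 3 gives the procedures for a univariate response, and Section 4 treats VAR models. Section 5 contains the lower bound and Section 6 concludes. All proofs are in the supplement.

## 2 Persistence Measures

We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell_1$ norms, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The symbol $\int$ denotes the average over the unit circle.

Let $L$ be the $n\times n$ lag matrix, $(Lu)_t=u_{t-1}$ with $u_0=0$. For a real power series $\phi(z)=\sum_l\phi_lz^l$, put $\phi(L)=\sum_{l<n}\phi_lL^l$. These matrices are lower triangular and multiply as the series do. If $\phi$ is bounded on the unit disc, Parseval's identity gives
$$\|\phi(L)\|\le\sup|\phi|,\qquad \|\phi(L)\|_F^2\le n\int|\phi|^2. \tag{2}$$
Fix a period $q\ge1$, with $q=1$ for nonseasonal data, and let $D=I-L^q$. For real $d$, the matrix $D^d$ corresponds to $(1-z^q)^d$.

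**Definition 2.1.** A random vector $V\in\mathbb R^n$ is I($d$) with constant $K$ if $E\exp(\lambda^TD^dV)\le\exp(K|\lambda|^2/2)$ for all $\lambda\in\mathbb R^n$.

This holds, for example, if $D^dV$ is a centered Gaussian series with bounded spectral density. The definition is only an upper bound on persistence: by (2), I($d$) implies I($d'$) for $d'>d$. Thus the I(1) class contains white noise, random walks, and every Gaussian AR(1) series between them, started at zero, with a common constant. The definition concerns one series at a time, so it places no restriction on cointegration.

## 3 Lag Instrumented Screening for Univariate Response Models

### 3.1 Preliminaries

Write (1) as $y=X\beta+e$, where $X$ has columns $X_1,\dots,X_p$. Let $\mathcal M_*=\{j:\beta_j\ne0\}$, with $|\mathcal M_*|\le s$ and $s\ge1$. Let $n\ge3$ and $\Lambda=\log(np)$.

Fix an integer $k\ge1$, the largest integration order to be allowed. For $0<a\le1$ define
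$$G_a=a(aI+D)^{-1},\qquad H_a=I-G_a,\qquad W_a=\big(D+(k+1)aI\big)H_a^k.$$
The matrix $G_a$ is exponential smoothing with memory about $1/a$. Up to scale, the $t$th entry of $W_aX_j$ is $x_{tj}$ minus a combination of earlier values of the same series. The factor $H_a^k$ removes trends of order up to $k$. The next inequality shows that the instruments remain informative.

**Lemma 1.** *For every $u\in\mathbb R^n$ and $0<a\le1$,*
$$|Du|^2+a|u|^2\le2\langle W_au,u\rangle+k^4a|G_au|^2.$$

### 3.2 Screening Algorithm I: LIS

Let $\sigma$ be a known upper bound on the noise level. Put $\mathcal A=\{2^{-i}:i=0,\dots,\lfloor\log_2n\rfloor\}$ and
$$\tau(V)=\sigma\Big[(1+|V|^2)\big(\log(1+|V|^2)+6\Lambda\big)\Big]^{1/2}.$$
The lag instrumented screening (LIS) estimate $\hat\beta$ minimizes $|b|_1$ subject to
$$|\langle W_aX_j,\,y-Xb\rangle|\le\tau(W_aX_j),\qquad a\in\mathcal A,\ j\le p, \tag{3}$$
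$$|G_a(y-Xb)|^2\le\sigma^2(na+9\Lambda),\qquad a\in\mathcal A. \tag{4}$$
If there is no feasible point, set $\hat\beta=0$.

Constraint (3) says that no predictor, after controlling for its own lags, is significantly associated with the residual. Constraint (4) says that the residual has no trend, and it controls the last term in Lemma 1. This is a second order cone program with $O(p\log n)$ constraints, so it can be solved in polynomial time. It uses neither $s$ nor the true integration orders.

We use the following conditions, in which $(\mathcal F_t)$ is a filtration.

**Condition 3.1.** The vector $x_t$ is $\mathcal F_{t-1}$-measurable, $e_t$ is $\mathcal F_t$-measurable, and $E[\exp(\lambda e_t)\mid\mathcal F_{t-1}]\le\exp(\sigma^2\lambda^2/2)$ for all real $\lambda$.

**Condition 3.2.** There are an integer $h\ge1$ and $\kappa\in(0,1)$ such that, for all unit vectors $v$ and all $h<t\le n$,
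$$P\big(|(D^kXv)_t|\ge\kappa\mid\mathcal F_{t-h-1}\big)\ge\kappa.$$

**Condition 3.3.** $P(\max_j|DX_j|^2>Kn)\le\epsilon_n$.

**Condition 3.4.** For some $d\in[1,k]$, every $X_j$ is I($d$) with constant $K$.

Condition 3.1 permits arbitrary feedback from the errors to later predictors. Condition 3.2 asks that fresh noise enter in every direction. It holds with $h=1$ if $x_t$ is any $\mathcal F_{t-2}$-measurable vector plus a Gaussian shock, independent of $\mathcal F_{t-2}$, with covariance bounded below.

The last two conditions are alternatives. Condition 3.3 allows the predictors to have drifts, breaks, and initial values of order $\sqrt n$. Condition 3.4 allows higher orders of integration. Nothing is assumed about stationarity or mixing.

Under Condition 3.3 we put $d=1$, and under Condition 3.4 we put $\epsilon_n=0$. The constants $c,C,C_1>0$ depend only on $\sigma,\kappa,h,K,k,d$. With $\nu_n=s\Lambda/n$, let
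$$r_n=\begin{cases}\nu_n^{1/2},& d<3/2,\\ \big(\nu_n\log(1/\nu_n)\big)^{1/2},&d=3/2,\\ \nu_n^{1/(2d-1)},&d>3/2.\end{cases}$$

**Theorem 1.** *Assume Conditions 3.1 and 3.2, either Condition 3.3 or 3.4, and $n\ge Cs\Lambda$. With probability at least $1-\epsilon_n-C/(np)$:*

1. *$|\hat\beta-\beta|\le C_1r_n$ and $|\hat\beta-\beta|_1\le2C_1\sqrt s\,r_n$.*
2. *$n^{-1}|X(\hat\beta-\beta)|^2\le Cr_n$.*

For every $d$, the dimension may therefore grow as fast as $\log p=o(n/s)$, provided $s\log n=o(n)$. The conditions include independent standard Gaussian designs, where the minimax error is of order $(s\log(p/s)/n)^{1/2}$ (Raskutti et al., 2011). So for $d<3/2$ the Euclidean rate is optimal over our class whenever $p\ge n$ and $s\le p^{1-\eta}$ for a fixed $\eta>0$.

This is a worst case statement. When the trends do not cancel, the Lasso can converge faster (Mei and Shi, 2024). The second stage below recovers such gains under a signal condition.

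### 3.3 Screening Algorithm II: LIS+

Given a threshold $\gamma_n$, the screened model is
$$\hat{\mathcal M}_{\gamma_n}=\{j:|\hat\beta_j|\ge\gamma_n\}.$$
The LIS+ estimate $\tilde\beta$ is the least squares fit of $y$ on these columns, in levels.

**Condition 3.5.** $\gamma_n>C_1r_n$ and $\min_{j\in\mathcal M_*}|\beta_j|\ge2\gamma_n$.

**Theorem 2.** *Under the assumptions of Theorem 1, with probability at least $1-\epsilon_n-C/(np)$:*

1. *If Condition 3.5 holds, then $\hat{\mathcal M}_{\gamma_n}=\mathcal M_*$, so $\tilde\beta$ is the oracle least squares estimate, and*
$$|\tilde\beta-\beta|^2+n^{-1}|X(\tilde\beta-\beta)|^2\le Cs\Lambda/n.$$
2. *Without Condition 3.5, the same bound holds for any minimizer of $|y-Xb|$ over $s$-sparse vectors $b$.*

Condition 3.5 concerns the coefficients, so an active predictor need not be marginally associated with the response. Part 2 is a standard benchmark (compare Ziemann et al., 2023), and it requires a search over $\binom ps$ supports.

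## 4 Screening for Multivariate Time Series Models

Consider the VAR($h$) model
$$Y_t=\sum_{l=1}^hA_lY_{t-l}+\varepsilon_t\in\mathbb R^m,\qquad Y_t=0\ \text{ for }t\le0,$$
with iid $N(0,\Sigma)$ innovations. Suppose each row of $\mathbf A=(A_1,\dots,A_h)$ has at most $s$ nonzero entries. This includes error correction models with sparse coefficient matrices. Write $A(z)=I-\sum_lA_lz^l$.

**Condition 4.1.** We have $K^{-1}I\preceq\Sigma\preceq KI$, and $\|A_l\|\le K$ for $l<h$. For some $d\in[1,k]$ and all $|z|<1$, the matrix $A(z)$ is invertible and each row of $(1-z^q)^dA(z)^{-1}$ has Euclidean norm at most $K$.

We apply LIS to each equation, with $x_t=(Y_{t-1},\dots,Y_{t-h})$, $p=mh$ and $\sigma^2=K$.

**Corollary 3.** *Assume Condition 4.1 and $n\ge Cs\Lambda$. With probability at least $1-C/n$, the conclusions of Theorems 1 and 2 hold for all $m$ equations. In particular, for $d<3/2$,*
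$$\max_{i\le m}|\hat{\mathbf A}_{i\cdot}-\mathbf A_{i\cdot}|\le C\sqrt{s\log(np)/n}.$$

For $d=q=1$, Condition 4.1 says that the differenced process has a bounded transfer function. This is the I(1) model of Johansen (1995), made uniform in the dimension, and every cointegration rank is allowed.

Roots may also approach one at any mixture of speeds. For example, $|1-z|\le2|1-\lambda z|$ for $\lambda\in[0,1]$ and $|z|\le1$. Hence for $h=1$, $d=1$ and $q=2$, the row bound holds with $K=4$ for every symmetric $A_1$ with $\|A_1\|\le1$. This covers diffusion on sparse networks with no spectral gap.

The rate is minimax within this VAR class too. If $h=1$, $\Sigma=I$, and only the off-diagonal entries of the first row of $A_1$ are nonzero, the problem is a regression with independent Gaussian design.

## 5 Limits of Efficient Screening

For $d>3/2$ there is a gap between Theorem 1 and exhaustive search. We examine it in the low degree framework (Kunisky et al., 2019), where polynomials of the data stand in for efficient algorithms. Let $\mathcal V$ be the set of vectors in $\mathbb R^p$ with $s$ entries equal to $s^{-1/2}$ and the rest zero.

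**Theorem 4.** *Fix $3/2<d\le k$ and $q=1$. Let $n\to\infty$ with $s\Lambda/n\to0$, $s^2\ge n$ and $s^2/p\to0$. There are Gaussian laws $Q$ and $P_v$, $v\in\mathcal V$, for $(X,y)$ with the following properties, where $P$ is the uniform mixture of the $P_v$.*

1. *Each $P_v$ satisfies (1) with an $s$-sparse vector $\beta_v$. It satisfies Conditions 3.1, 3.2 and 3.4 with constants depending only on $d$ and $k$.*
2. *Suppose an estimator $\bar\beta$ satisfies*
$$\min_vP_v\big(|\bar\beta-\beta_v|\le c\,(s/n)^{1/(2d-1)}\big)\to1.$$
*Then, with polynomial additional computation, it yields a test between $P$ and $Q$ whose two error probabilities tend to zero.*
3. *Every polynomial $F$ in $(X,y)$ of degree at most $s^2/n$ satisfies*
$$|E_PF-E_QF|^2\le C\frac{s^2}{p}\operatorname{Var}_Q(F)$$
*for all large $n$.*

For example, take $s=\lceil n^{2/3}\rceil$ and $p=n^2$. Any improvement of the exponent $1/(2d-1)$ would solve a testing problem on which all polynomials of degree $n^{1/3}$ fail. The theorem itself is unconditional. As a statement about all polynomial time algorithms, it is evidence and not a proof.

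The construction hides the signal in a sparse direction of low variance, as Kelner et al. (2024) do for independent data. The Hermite calculation is of the kind used by Diakonikolas et al. (2017). The exponent comes from a feedback filter that cancels the association between predictors and response outside a narrow band of frequencies.

## 6 Discussion

Controlling for a predictor's own lags extends efficient sparse estimation to cointegrated panels. Below integration order $3/2$, persistence costs nothing in the worst case rate. Above it, consistency needs no more observations than before, but the rate of our estimator changes.

Some questions remain. Theorem 4 concerns predictive regressions with $s\ge\sqrt n$, so faster efficient rates may be possible for $d>3/2$ in sparser models or in finite order VARs. We do not claim that the prediction bound in Theorem 1 is optimal. We have not treated deterministic terms in (1), an unknown noise bound, explosive roots, or unit roots spread over the whole circle, and we have not studied finite sample performance numerically.

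## References

Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *NeurIPS*.

Anderson, T. W. and Hsiao, C. (1981). Estimation of dynamic models with error components. *JASA* 76.

Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. *Ann. Statist.* 43.

Candès, E. and Tao, T. (2007). The Dantzig selector. *Ann. Statist.* 35.

Diakonikolas, I., Kane, D. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS*.

Gao, Z., Lee, J. H., Mei, Z. and Shi, Z. (2024). Econometric inference for high dimensional predictive regressions. Preprint.

Gautier, E. and Tsybakov, A. (2011). High-dimensional instrumental variables regression and confidence sets. Preprint.

Hsu, D., Kakade, S. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.* 17.

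Johansen, S. (1995). *Likelihood-Based Inference in Cointegrated Vector Autoregressive Models*. Oxford.

Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2024). Lasso with latents. *COLT*.

Kock, A. and Callot, L. (2015). Oracle inequalities for high dimensional vector autoregressions. *J. Econometrics* 186.

Koo, B., Anderson, H., Seo, M. H. and Yao, W. (2020). High-dimensional predictive regression in the presence of cointegration. *J. Econometrics* 219.

Kunisky, D., Wein, A. and Bandeira, A. (2019). Notes on computational hardness of hypothesis testing. arXiv:1907.11636.

Lecué, G. and Mendelson, S. (2017). Sparse recovery under weak moment assumptions. *J. Eur. Math. Soc.* 19.

Liang, C. and Schienle, M. (2019). Determination of vector error correction models in high dimensions. *J. Econometrics* 208.

Ljung, L. (1977). On positive real transfer functions and the convergence of some recursive schemes. *IEEE Trans. Automat. Control* 22.

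Mei, Z. and Shi, Z. (2024). On LASSO for high dimensional predictive regression. *J. Econometrics* 242.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* 166.

Phillips, P. C. B. and Magdalinos, T. (2009). Econometric inference in the vicinity of unity. Working paper.

Raskutti, G., Wainwright, M. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. *IEEE Trans. Inform. Theory* 57.

Shen, E., Wu, T., Majid, M. and Moitra, A. (2026). Learning Gaussian graphical models from a Glauber trajectory without mixing. arXiv:2606.31230.

Simchowitz, M., Mania, H., Tu, S., Jordan, M. and Recht, B. (2018). Learning without mixing. *COLT*.

Smeekes, S. and Wijler, E. (2021). An automated approach towards sparse single-equation cointegration modelling. *J. Econometrics* 221.

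Tirukkonda, V. and Dasarathy, G. (2026). Mixing-free and signal-optimal learning of Gaussian graphical models from Glauber dynamics. arXiv:2607.18559.

Wijler, E. (2022). A restricted eigenvalue condition for unit-root non-stationary data. Preprint.

Yousuf, K. and Feng, Y. (2018). Partial distance correlation screening for high dimensional time series. arXiv preprint.

Ziemann, I., Tsiamis, A., Lee, B., Jedra, Y., Matni, N. and Pappas, G. (2023). A tutorial on the non-asymptotic theory of system identification. *IEEE CDC*.

## Supplement A: Auxiliary Results

We use two published inequalities.

**Fact A** (Abbasi-Yadkori et al., 2011, Theorem 1). Let $e$ satisfy Condition 3.1, and let $U$ be a matrix whose $t$th row is $\mathcal F_{t-1}$-measurable. For $x>0$, with probability at least $1-\exp(-x)$,
$$e^TU(I+U^TU)^{-1}U^Te\le\sigma^2\big(\log\det(I+U^TU)+2x\big).$$

**Fact B** (from Hsu et al., 2012, Theorem 2.1). Suppose $E\exp(\lambda^TV)\le\exp(K|\lambda|^2/2)$ for all $\lambda$, and let $M$ be a fixed matrix. For $x>0$, with probability at least $1-\exp(-x)$,
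$$|MV|^2\le K\big(2\|M\|_F^2+3\|M\|^2x\big).$$

*Proof of Lemma 1.* We drop the subscript $a$. Expanding $|u-Du|^2=|L^qu|^2\le|u|^2$ gives
$$2\langle Du,u\rangle\ge|Du|^2. \tag{A.1}$$
Write $u=(aI+D)v$, so that $Gu=av$ and $Hu=Dv$. By (A.1), $|u|^2\ge|Gu|^2+|Hu|^2$. Hence $G$ and $H$ are contractions.

We have $DG=aH$ and $I-H^j=\sum_{i=1}^{j}H^{i-1}G$. Therefore $DH^k=D-a\sum_{j=1}^kH^j$, and
$$W=D+a\Big[(k+1)H^k-\sum_{j=1}^kH^j\Big]=D+aI-a\sum_{i=1}^k iH^{i-1}G.$$
Since $\sum_{i\le k}i\le k^2$, it follows that
$$2\langle Wu,u\rangle\ge|Du|^2+2a|u|^2-2ak^2|Gu|\,|u|.$$
Finally, $2k^2|Gu|\,|u|\le|u|^2+k^4|Gu|^2$. ∎

The next lemma combines a martingale small ball bound (Simchowitz et al., 2018) with Maurey's sampling argument, as used by Oliveira (2016) and Lecué and Mendelson (2017).

**Lemma 2.** *Assume Conditions 3.1 and 3.2, fix $K_1$, and let $n\ge Cs\Lambda$. Outside an event of probability at most $1/(np)$, the bound $\max_j|D^kX_j|^2\le K_1n$ implies*
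$$|DX\delta|^2\ge cn|\delta|^2\quad\text{whenever }|\delta|_1\le2\sqrt s\,|\delta|. \tag{A.2}$$
*Here $c$ and $C$ may also depend on $K_1$.*

*Proof.* Put $U=D^kX$ and $N=\lfloor(n-1)/h\rfloor$, and fix a unit vector $v$. For $1\le i\le N$, the event $\{|(Uv)_{ih+1}|\ge\kappa\}$ lies in $\mathcal F_{ih}$. Its conditional probability given $\mathcal F_{(i-1)h}$ is at least $\kappa$. By Chernoff's bound, at least $\kappa N/2$ of these events occur, except with probability $\exp(-\kappa N/8)$. Thus, for some $c_0>0$,
$$P(|Uv|<2c_0\sqrt n)\le\exp(-cn).$$

Let $\ell=\lfloor c_1n/\Lambda\rfloor$ for a small constant $c_1$. On each support of size $\min(\ell,p)$, take a net of the unit sphere with mesh $c_0/\sqrt{K_1\ell}$. Together these nets have at most $\exp(C\ell\Lambda)$ points. For $c_1$ small enough, all of them satisfy $|Uv|\ge2c_0\sqrt n$, except with probability $\exp(-cn/2)\le1/(np)$.

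The column bound gives $|Uv|\le\sqrt{K_1n\ell}\,|v|$ for $\ell$-sparse $v$. Approximating by the net, we get $|Uv|\ge c_0\sqrt n\,|v|$ for all $\ell$-sparse $v$.

Now fix such a $U$ and $\delta\ne0$. Let $\bar\xi$ be the average of $\ell$ independent vectors, each equal to $|\delta|_1\operatorname{sign}(\delta_j)$ times the $j$th basis vector with probability $|\delta_j|/|\delta|_1$. Then $\bar\xi$ is $\ell$-sparse with mean $\delta$, so
$$c_0^2n|\delta|^2\le c_0^2nE|\bar\xi|^2\le E|U\bar\xi|^2\le|U\delta|^2+K_1n|\delta|_1^2/\ell.$$
If $|\delta|_1^2\le4s|\delta|^2$ and $n\ge Cs\Lambda$, the last term is at most $c_0^2n|\delta|^2/2$. The result follows because $|U\delta|\le2^{k-1}|DX\delta|$. ∎

## Supplement B: Proofs of Theorems 1 and 2 and Corollary 3

*Proof of Theorem 1.*

**Step 1: $\beta$ is feasible.** Since $W_a$ is lower triangular, the $t$th entry of $W_aX_j$ is $\mathcal F_{t-1}$-measurable. Fact A with one column and $x=3\Lambda$ gives $|\langle W_aX_j,e\rangle|\le\tau(W_aX_j)$.

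Next, $G_a=\sum_{l\ge0}a(1+a)^{-l-1}L^{ql}$, so $\|G_a\|_F^2\le na/2$ and $\|G_a\|\le1$. Iterating Condition 3.1 shows that Fact B applies to $e$ with $K=\sigma^2$. With $x=3\Lambda$ it gives $|G_ae|^2\le\sigma^2(na+9\Lambda)$.

As $|\mathcal A|\le n$, the vector $\beta$ satisfies (3) and (4) with probability at least $1-2(np)^{-2}$.

**Step 2: size of the instruments.** We may assume $\nu_n\le1/3$, so that $n^{-1/2}\le\nu_n^{1/2}\le r_n\le1$. Choose $a\in\mathcal A$ with $r_n\le a<2r_n$, and note that $\Lambda\le na$.

Let $\Omega$ equal $1$, $1+\log(1/a)$ or $a^{3-2d}$, according as $d<3/2$, $d=3/2$ or $d>3/2$. In each case
$$a^{3-2d}\le\Omega,\qquad\nu_n\Omega\le Cr_n^2.$$
We claim that, with probability at least $1-\epsilon_n-C/(np)$,
$$\max_j|W_aX_j|^2\le Cn\Omega,\qquad\max_j|D^kX_j|^2\le Cn. \tag{A.3}$$

Under Condition 3.3, this follows from $\|D\|\le2$ and the factorization $W_a=(I+kG_a)H_a^{k-1}D$.

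Under Condition 3.4, write $W_aX_j=\phi(L)D^dX_j$, where
$$\phi(z)=\frac{(\omega+(k+1)a)\,\omega^{k-d}}{(a+\omega)^k},\qquad\omega=1-z^q.$$
On the unit disc $\operatorname{Re}\omega\ge0$, so $|a+\omega|\ge\max(a,|\omega|)$. Since $1\le d\le k$,
$$|\phi|\le(k+2)\max(a,|\omega|)^{1-d}.$$
The map $z\mapsto z^q$ preserves averages over the circle, so (2) gives $\|\phi(L)\|_F^2\le Cn\Omega$ and $\|\phi(L)\|^2\le Ca^{2-2d}$. Also $\Lambda a^{2-2d}\le na^{3-2d}\le n\Omega$. Fact B with $x=3\Lambda$ and a union bound over $j$ now give the first half of (A.3). The second half follows in the same way with $M=D^{k-d}$.

Since $\Omega\le C/\nu_n\le Cn$, the quantity $\tau_*=\max_j\tau(W_aX_j)$ satisfies
$$s\tau_*^2\le Csn\Omega\Lambda=Cn^2\nu_n\Omega\le Cn^2r_n^2.$$

**Step 3: conclusion.** We work on the events of Steps 1 and 2 and of Lemma 2. Put $\delta=\hat\beta-\beta$ and $u=X\delta$. From $|\hat\beta|_1\le|\beta|_1$ we get $|\delta|_1\le2|\delta_{\mathcal M_*}|_1\le2\sqrt s\,|\delta|$.

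The vector $u$ is the difference of two residuals that satisfy (3) and (4). Hence
$$\langle W_au,u\rangle=\sum_j\delta_j\langle W_aX_j,u\rangle\le2\tau_*|\delta|_1\le Cnr_n|\delta|,$$
and $|G_au|^2\le4\sigma^2(na+9\Lambda)\le Cna$. By (A.2) and Lemma 1,
$$cn|\delta|^2+a|u|^2\le|Du|^2+a|u|^2\le Cnr_n|\delta|+Cnr_n^2.$$
This gives $|\delta|\le C_1r_n$, and then $|u|^2/n\le Cr_n^2/a\le Cr_n$. ∎

*Proof of Theorem 2.* We work on the event of Theorem 1. Under Condition 3.5, $\max_j|\hat\beta_j-\beta_j|<\gamma_n$, so $\hat{\mathcal M}_{\gamma_n}=\mathcal M_*$. In both parts, the estimate is therefore an $s$-sparse vector $b$ with $|y-Xb|\le|e|$.

By (A.3) and $\|D^{-1}\|\le n$, we have $|X_j|\le Cn^{k+1/2}$. Hadamard's inequality then gives $\log\det(I+X_S^TX_S)\le Cs\Lambda$ for every set $S$ of at most $2s$ columns. Apply Fact A to each of these sets with $x=(2s+1)\Lambda$. There are at most $(np)^{2s}$ of them, so this costs probability at most $1/(np)$.

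With $\delta=b-\beta$ and $u=X\delta$, the Cauchy–Schwarz inequality yields
$$|u|^2\le2\langle e,u\rangle\le C\sqrt{s\Lambda}\,\big(|u|^2+|\delta|^2\big)^{1/2}.$$
Since $\delta$ is $2s$-sparse, (A.2) gives $4|u|^2\ge|Du|^2\ge cn|\delta|^2$. Thus $|u|^2\le Cs\Lambda$ and $|\delta|^2\le Cs\Lambda/n$. ∎

*Proof of Corollary 3.* Let $\mathcal F_t=\sigma(\varepsilon_1,\dots,\varepsilon_t)$. Condition 3.1 is immediate.

For Condition 3.4, let $\phi_{ji}$ be the entries of $(1-z^q)^dA(z)^{-1}$. If $V$ is the column holding lag $l$ of series $j$, then $D^dV=L^l\sum_i\phi_{ji}(L)\varepsilon_{\cdot i}$. This vector is centered Gaussian. By Parseval's identity,
$$\operatorname{Var}(\lambda^TD^dV)\le\|\Sigma\|\,|\lambda|^2\sup_z\sum_i|\phi_{ji}(z)|^2\le K^3|\lambda|^2.$$

For Condition 3.2, write $(1-z^q)^kA(z)^{-1}=\sum_l\Psi_lz^l$. Then $\Psi_0=I$, and $\|\Psi_l\|\le C$ for $l<h$, because these coefficients involve only $A_1,\dots,A_{h-1}$.

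For $t>h$, row $t$ of $D^kX$ is an $\mathcal F_{t-h-1}$-measurable vector plus $T(\varepsilon_{t-1},\dots,\varepsilon_{t-h})$. Here $T$ is block triangular, with identity blocks on the diagonal and $\Psi_1,\dots,\Psi_{h-1}$ above it. Since $(I-T)^h=0$, we have $\|T^{-1}\|\le C$. So for every unit $v$, the variable $(D^kXv)_t$ is conditionally Gaussian with variance at least $c$. This gives Condition 3.2.

A union bound over the $m\le p$ equations completes the proof. ∎

## Supplement C: Proof of Theorem 4

**Step 1: construction.** Put
$$a=(s/n)^{1/(2d-1)},\qquad r=1-a,\qquad\theta=2^{-k-1}a,\qquad c_0=4^{-k-1}.$$
Then $a\to0$. Since $d>3/2$ and $n\le s^2$,
$$a^{-2}\le n/s\le s. \tag{A.4}$$
Define the rational functions
$$f(z)=\frac{c_0z}{(1-rz)(z-r)},\qquad g(z)=\Big(\frac{1-r^2}{1-rz}\Big)^{k-1},\qquad\psi=\theta f\,(g-1).$$
Because $g(r)=1$, the function $\psi$ is analytic on the closed unit disc. Also $\psi(0)=0$. On the unit circle,
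$$f=\frac{c_0}{|1-rz|^2}\le a^{-2},\qquad|g|\le2^{k-1},\qquad|1-rz|\ge\max\Big(a,\frac{|1-z|}2\Big).$$
Hence $|\psi|\le af/2$, which gives $|\psi|^2\le f/4$ and $\theta|\psi|\le1/2$.

By the Fejér–Riesz theorem there is a real rational function $\alpha$, with no zeros or poles in the closed disc, such that $|\alpha|^2=f-|\psi|^2$ on the circle. It satisfies
$$\alpha(0)^2=\exp\int\log|\alpha|^2\ge3c_0/4.$$

Let $e_t,\eta_t$, $t\in\mathbb Z$, and the entries of an $n\times p$ matrix $\Xi$ be independent standard normal variables. With $B$ the backshift operator, set
$$\zeta_t=\psi(B)e_t+\alpha(B)\eta_{t-1},\qquad y_t=\theta\zeta_t+e_t.$$
We normalize spectral densities so that unit white noise has density one. Then $\zeta$ has density $f$, and $y$ has density at least $|1+\theta\psi|^2\ge1/4$. Their cross spectral density is
$$\psi\,\overline{(1+\theta\psi)}+\theta|\alpha|^2=\psi+\theta f=\theta fg. \tag{A.5}$$

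From now on $\zeta$ and $y$ denote the vectors of values at times $1,\dots,n$. Under $P_v$, let
$$X=\zeta v^T+D^{-d}\Xi(I-vv^T).$$
Then $Xv=\zeta$, so (1) holds with $\beta_v=\theta v$. Under $Q$, let $X=D^{-d}\Xi$, with the same $y$.

Put $Z=D^dX$ and $\tilde y=\Sigma_y^{-1/2}y$, where $\Sigma_y=\operatorname{Cov}(y)\succeq I/4$. Under $Q$, the pair $(Z,\tilde y)$ is standard Gaussian. Under $P_v$,
$$Z=wv^T+\Xi(I-vv^T),\qquad w=D^d\zeta.$$

**Step 2: covariance bounds.** Write $(1-z)^d=\sum_l\pi_lz^l$, where $|\pi_l|\le Cl^{-d-1}$ for $l\ge1$. Then $w=w^\circ-R$, where
$$w^\circ_t=(1-B)^d\zeta_t,\qquad R_t=\sum_{l\ge t}\pi_l\zeta_{t-l}.$$
The series $w^\circ$ has spectral density $|1-z|^{2d}f\le4^dc_0\le1/4$. Since $\operatorname{Var}(\zeta_t)\le1/a$, we have $E|R|^2\le Ca^{-1}\sum_tt^{-2d}\le C/a$.

Therefore $\Sigma_w=\operatorname{Cov}(w)\preceq I/2+2\operatorname{Cov}(R)$. Together with (A.4), this gives
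$$\|\Sigma_w\|\le C/a,\qquad\|\Sigma_w-I\|_F^2\le Cn. \tag{A.6}$$

Let $\Gamma=\operatorname{Cov}(w,\tilde y)$. By (A.5), Parseval's identity and $d\le k$,
$$\|\operatorname{Cov}(w^\circ,\tilde y)\|_F^2\le4n\int|1-z|^{2d}\theta^2f^2|g|^2\le Cna^{2k}\int|1-rz|^{2d-2k-2}\le Cna^{2d-1}=Cs.$$
Bessel's inequality gives $\|\operatorname{Cov}(R,\tilde y)\|_F^2\le E|R|^2\le Cs$, and also $\Gamma\Gamma^T\preceq\Sigma_w$. Thus
$$\|\Gamma\|_F^2\le Cs,\qquad\|\Gamma\|^2\le C/a. \tag{A.7}$$

**Step 3: proof of part 1.** Let $\mathcal F_t$ be generated by $e_i,\eta_i$ for $i\le t$ and by the rows of $\Xi$ up to $t+1$. Since $\psi(0)=0$, Condition 3.1 holds with $\sigma=1$.

Given $\mathcal F_{t-2}$, row $t$ of $D^kX$ is Gaussian with covariance
$$\big(\psi'(0)^2+\alpha(0)^2\big)vv^T+I-vv^T\succeq(3c_0/4)I.$$
This gives Condition 3.2 with $h=1$.

Finally, $D^dX_j$ is centered Gaussian with covariance at most $\Sigma_w/s+I$. This is at most $CI$ by (A.4) and (A.6), which gives Condition 3.4.

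**Step 4: proof of part 2.** Take $c=2^{-k-1}/20$. Let $\hat v\in\mathcal V$ be supported on the $s$ largest coordinates of $\bar\beta$. It is a nearest point of $\mathcal V$ to $\bar\beta/\theta$, so $|\bar\beta-\beta_v|\le ca$ implies $|\hat v-v|\le1/10$. The test decides for $P$ when $|Z\hat v|\le0.8\sqrt n$.

Since $\log|\mathcal V|=o(n)$, chi-square tail bounds and a union bound show the following for each fixed $v$. With probability tending to one, every $v'\in\mathcal V$ satisfies
$$|\Xi v'|\ge0.9\sqrt n,\qquad|\Xi(I-vv^T)v'|\le2\sqrt n\,|v'-v|.$$
The first bound controls the error under $Q$.

Under $P_v$, Step 2 gives $|w|\le|w^\circ|+|R|\le(1/2+o_P(1))\sqrt n$. With the second bound, $|Z\hat v|\le(0.7+o_P(1))\sqrt n$ on the event that the estimator succeeds. These bounds are uniform in $v$, so the error under $P$ also tends to zero.

**Step 5: proof of part 3.** Let $N=\lfloor s^2/n\rfloor$. The change of variables to $(Z,\tilde y)$ is linear and invertible, so it preserves degrees. Let $h_\mu$, $\mu\in\mathbb N^n$, be the orthonormal Hermite polynomials, and put
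$$c_{\mu\mu'}=E\,h_\mu(w)h_{\mu'}(\tilde y),\qquad\ell_v=\sum_{|\mu|_1+|\mu'|_1\le N}c_{\mu\mu'}\,h_\mu(Zv)h_{\mu'}(\tilde y).$$

Under both $Q$ and $P_v$, the matrix $Z(I-vv^T)$ has the same law and is independent of $(Zv,\tilde y)$. Integrating it out of $F$ leaves a polynomial of degree at most $N$ in $(Zv,\tilde y)$. Hence $E_{P_v}F=E_Q[F\ell_v]$.

For $\rho=\langle v,v'\rangle\in[0,1]$, Hermite orthogonality gives
$$E_Q[\ell_v\ell_{v'}]=\Phi(\rho):=\sum_{|\mu|_1+|\mu'|_1\le N}\rho^{|\mu|_1}c_{\mu\mu'}^2.$$
The numbers $\rho^{|\mu|_1/2}c_{\mu\mu'}$ are the Hermite moments of $(\sqrt\rho\,w+\sqrt{1-\rho}\,\xi,\ \tilde y)$, where $\xi$ is an independent standard Gaussian vector. This pair has covariance $I+\Delta$, with
$$\Delta=\begin{pmatrix}\rho(\Sigma_w-I)&\sqrt\rho\,\Gamma\\ \sqrt\rho\,\Gamma^T&0\end{pmatrix}.$$

First let $\rho\le\rho_0:=s/n$, and note that $\rho_0\le a^2$. By (A.6) and (A.7), for large $n$,
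$$\|\Delta\|\le C\sqrt a\le1/2,\qquad\|\Delta\|_F^2\le C(n\rho^2+s\rho)\le Cs\rho.$$
The density of $N(0,I+\Delta)$ relative to $N(0,I)$ has squared $L^2$ norm $\det(I-\Delta^2)^{-1/2}$. Bessel's inequality therefore gives
$$\Phi(\rho)\le\det(I-\Delta^2)^{-1/2}\le\exp(\|\Delta\|_F^2)\le\exp(Cs\rho).$$

Now let $\rho>\rho_0$. The polynomial $\Phi$ has nonnegative coefficients and degree at most $N\le s\rho_0$, so
$$\Phi(\rho)\le(\rho/\rho_0)^N\Phi(\rho_0)\le\exp(N\rho/\rho_0+Cs\rho_0)\le\exp(C's\rho),$$
with $C'=C+1$.

For independent uniform $v,v'\in\mathcal V$, the number $s\rho$ is the size of the intersection of their supports. Comparing this hypergeometric variable with a binomial one gives
$$E\exp(C's\rho)\le\big(1+\exp(C')s/p\big)^s\le1+Cs^2/p$$
for large $n$.

Let $\bar\ell$ be the average of the $\ell_v$. Then $E_Q\bar\ell=1$ and $\operatorname{Var}_Q(\bar\ell)\le Cs^2/p$. Since $E_PF-E_QF=\operatorname{Cov}_Q(F,\bar\ell)$, the Cauchy–Schwarz inequality completes the proof. ∎
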